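\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{classification}[theorem]{Classification}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\triv{{\mathbf 1}}
\def\Vo{V^{\rm out}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Root numbers that depend only on the degree]{Abelian varieties whose root number depends only on the degree of the field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Take the elliptic curve $E=\text{11A1}$, the field $M=\Q(i,\sqrt{11})$ and the
abelian fourfold $A=\Res_{M/\Q}E$. The root number of $A$ over a number field
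$F$ is $-1$ raised to the number of places of $M\otimes F$ that are infinite or
divide 11. There are $2[F:\Q]$ infinite ones. At 11, the completion of $M$ is the
compositum of all quadratic extensions of $\Q_{11}$, and an extension of $\Q_{11}$
contains one of these precisely when its degree is even\footnote{This holds over
any $p$-adic field $k$ with $p$ odd. If $F/k$ has even degree and odd residue degree,
then $F$ contains a quadratic extension of its maximal unramified subfield, and that
subfield has the same square classes as $k$.}. Therefore
$$
  w(A/F)=(-1)^{[F:\Q]}\qquad\text{for {\em every\/} number field }F,
$$
and by the Birch--Swinnerton-Dyer conjecture $A$ should gain rank in every field
of even degree.

Call an abelian variety $A$ over a number field or a local field $K$
{\em strictly lawful\/} if $w(A/F)=w(A/K)^{[F:K]}$ for all finite extensions $F/K$.
T.~and V.~Dokchitser (\cite{DD1} Thm.~1) determined the elliptic curves with this
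property. It is enough to test quadratic extensions, and over a number field the
property holds if and only if there are no real places and all local Galois actions
on the Tate module are abelian. The fourfold above shows that the answer changes in
higher dimension: it does not even have potentially good reduction. We will also
see that quadratic extensions no longer suffice, and that the toric and the
potentially good parts of $A$ can cancel each other.

In this note we classify strictly lawful abelian varieties of every dimension,
with no assumption on the reduction type, the ramification or the residue
characteristic\footnote{The closest earlier work in higher dimension is Bisatt's
\cite{Bis}, which computes root numbers for tame reduction and deduces a sufficient
condition for all quadratic twists to have the same root number. An absolutely simple
surface over $\Q$ with that weaker property is given in \cite{DD2}. For formulae for
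root numbers see also \cite{Sab} and, for real multiplication, \cite{Mel}.}.
The results on root numbers are unconditional. Their consequences for
Mordell--Weil ranks rely on the parity conjecture.

\subsubsection*{Classification}

Let $k/\Q_p$ be a finite extension with uniformiser $\varpi$ and residue field of
size $q$. Write $W\supset I\supset P$ for its Weil, inertia and wild inertia groups,
and $W_F\supset I_F\supset P_F$ for those of a finite extension $F$. The unramified
quadratic character of any of these fields is denoted by $\eta$, and $\Ind_F$ is
induction from $W_F$ to $W$.

The Weil--Deligne representation of an abelian variety $A/k$ has the form
$$
  H^1(A)(\tfrac12)=V\oplus(T\otimes{\rm sp}(2))
$$
(\cite{Sab} Prop.~1.10), with ${\rm sp}(2)$ normalised to be self-dual. The toric part
$T$ is an Artin representation realisable over $\Q$. The potentially good part $V$ is a
unitary symplectic representation of $W$. For a representation $\rho$ of $W_F$, let
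$\Q(\rho)$ be the field generated by the traces of $\rho(-\frac12)$. Then $\Q(V)=\Q$
by \cite{ST} Thm.~3.

An {\em outlaw\/} over $F$ is an irreducible symplectic representation $\rho$ of
$W_F$ whose multiplicity in $V$ and whose degree $[\Q(\rho):\Q]$ are both odd.
We now define a condition (W) on the wild ramification and an integer $r(F)$
for each finite $F/k$.

\smallskip\noindent
{\em If $p$ is odd}, the condition is
\begin{itemize}
\item[(W)] whenever an element $x$ of the image of $P$ in $\GL(V)$ is $W$-conjugate
to $x^a$ for a quadratic non-residue $a$ mod $p$, its characteristic polynomial is a square.
\end{itemize}
Let $\Sigma$ be a set of representatives, up to $W$-conjugacy, of the irreducible
representations of $I$ that occur in outlaws over $k$. For $\sigma\in\Sigma$ put
$\sigma^+=\triv$ if $\sigma$ is tame. Otherwise let $\sigma^+$ be the orthogonal
irreducible representation of $I$ with the same restriction to $P$ as $\sigma$,
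or $0$ if there is none (see Lemma \ref{inertia}). Set
$$
  \Theta=\bigoplus_{\sigma\in\Sigma}(\sigma\oplus\sigma^+),\qquad
  r(F)=\dim T^{W_F}+\langle\Theta,\Ind_F\triv\rangle_I .
$$

\noindent
{\em If $p=2$}, let $m$ be the odd part of the order of the image of $I$ in $\GL(V)$.
The condition is
\begin{itemize}
\item[(W)] there are no outlaws over $k(\sqrt[m]{\varpi})$,
\end{itemize}
and we set
$$
  r(F)=\dim T^{W_F}+(\text{length of the $W_F$-module }V^{P_F}).
$$

\noindent
In both cases the second condition is
\begin{itemize}
\item[(R)] $r(F)\equiv[F:k]\,r(k)\bmod 2$ for all finite $F/k$.
\end{itemize}

\begin{theorem}\label{global}
For every $g\ge1$ there is an integer $N(g)\ge2$ such that, for all abelian varieties
$A$ of dimension $g$ over all number fields $K$, the following are equivalent:
\begin{enumerate}
\item $w(A/F)=w(A/K)^{[F:K]}$ whenever $[F:K]\le N(g)$,
\item $A$ is strictly lawful over every completion of $K$,
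\item $A/K$ is strictly lawful,
\item $g$ is even or $K$ is totally complex, and {\rm(W)} and {\rm(R)} hold at
every finite place.
\end{enumerate}
\end{theorem}

\noindent
We will deduce it from its local counterpart.

\begin{theorem}\label{local}
For an abelian variety $A$ of dimension $g$ over a finite extension $k$ of $\Q_p$,
the following are equivalent:
\begin{enumerate}
\item $w(A/F)=w(A/k)^{[F:k]}$ whenever $[F:k]\le N(g)$,
\item $A/k$ is strictly lawful,
\item {\rm(W)} and {\rm(R)} hold.
\end{enumerate}
\end{theorem}

Conditions (W) and (R) are group-theoretic. They involve no Gauss sums, conductors
or higher ramification groups, and we will see that (R) only has to be checked on the
subfields of one explicit finite extension. The two steps of the proof are as follows;
`bounded' always means bounded in terms of $g$ alone.

\begin{proposition}\label{formula}
If {\rm(W)} holds, there is a sign $c$ such that $w(A/F)=c^{[F:k]}(-1)^{r(F)}$
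for all finite $F/k$.
\end{proposition}

\begin{proposition}\label{wild}
If {\rm(W)} fails, then $w(A/F)\ne w(A/k)^{[F:k]}$ for some $F/k$ of bounded degree.
\end{proposition}

The model for Proposition \ref{formula} is Rohrlich's formula for elliptic curves
(\cite{Ro1} Thm.~2), extended to tame abelian varieties in \cite{Sab,Bis}.
For Proposition \ref{wild} we make a large tame base change, so that the wild part
of $A$ becomes very ramified, and then twist by a permutation representation that is
wild but much less ramified.

\subsubsection*{Root numbers}

All Weil representations below are unitary. We write $a(\cdot)$ for the conductor
exponent and view characters of $W$ as characters of $k^*$. We use an additive
character $\psi$ of level 0 on the base field, and $\psi\circ\Tr$ on its extensions.
Root numbers are inductive in degree 0, and by \cite{Tat} 3.4
$$
  w(Y\oplus Y^*)=\det Y(-1),\qquad
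  w(U\otimes X)=w(U)^{\dim X}\det X(\varpi)^{a(U)}\quad(X\text{ unramified}).
$$
For a symplectic $U$ and a virtual permutation representation
$\tau=\sum n_i\Ind_{F_i}\triv$, put $w(U,\tau)=\prod w(U/F_i)^{n_i}$, and define
$w(A,\tau)$ in the same way. Inductivity, and \cite{Ro1} Prop.~6 for the toric part, give
\begin{equation}\label{tw}
\begin{aligned}
  w(U,\tau)&=w(U\otimes\tau)\det\tau(-1)^{\dim U/2},\\
  w(A,\tau)&=w(V,\tau)\det T(-1)^{\dim\tau}(-1)^{\langle T,\tau\rangle}.
\end{aligned}
\end{equation}
The second formula accounts for the term $\dim T^{W_F}$ in Proposition \ref{formula},
so there we only have to deal with $V$. For Proposition \ref{wild} it suffices to find,
over an extension of $k$ of bounded degree, a $\tau$ of even dimension with
$w(A,\tau)=-1$ that is built from fields of bounded degree.

The {\em slope\/} of an irreducible representation is its Swan conductor divided by
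its dimension. So the non-zero slopes of an $n$-dimensional representation are at
least $1/n$. In a tame extension, slopes are multiplied by the ramification degree.
We will use three known results.

\begin{itemize}
\item[(DH)] (Deligne--Henniart, \cite{DH} Thm.~4.6.) If $Z^P=0$, there is
$\gamma_Z\in k^*$ such that $w(Z\otimes X)=w(Z)^{\dim X}\det X(\gamma_Z)$ whenever
all slopes of $X$ are less than half the smallest slope of $Z$. If $Z$ is a character,
$\gamma_Z$ is given by $Z(1+y)=\psi(y/\gamma_Z)$ for $v(y)\ge a(Z)/2$
(\cite{Del} Lemme 4.16).
\item[(FQ)] (Fr\"ohlich--Queyrut \cite{FQ}, in the form of \cite{GGP} Prop.~5.2.)
If $M=k(\delta)$ is a quadratic extension with $\delta^2\in k$, and $Y$ is a
conjugate-orthogonal representation of $W_M$, then $w(Y)=\det Y(\delta)$.
\item[(S)] (Serre \cite{Ser}.) A virtual orthogonal representation of $I$ of
dimension 0 and trivial determinant has even conductor exponent.
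\end{itemize}

Let $s\in\Aut\C$ act on Artin representations by $\rho^s=s(\rho(-\frac12))(\frac12)$,
which is either $s(\rho)$ or $s(\rho)\otimes\eta$. This action commutes with restriction
and induction, and $w(\rho^s)=w(\rho)$ for symplectic $\rho$ (\cite{Ro2} Thm.~1).
For symplectic $U$ and $U'$, write $U\sim U'$ if $U-U'$ is an integer combination of
representations $Y\oplus Y^*$ and $\rho\oplus\rho^s$, with $\rho$ a symplectic Artin
representation. This relation is preserved by restriction and induction. It implies
that $w(U/F)=c^{[F:k]}w(U'/F)$ for all $F$, with a fixed sign $c$.

Irreducible self-dual representations have finite image, and the parity of the total
multiplicity of an $\Aut\C$-orbit of symplectic ones is invariant under $\sim$.
Since $\Q(V)=\Q$, we get $V\sim\Vo$, where $\Vo$ is the sum of the outlaws, each taken
once. Moreover $V\sim0$ if and only if there are no outlaws.

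Let $\rho$ be an irreducible symplectic representation of $W$. Its restriction to $I$
is a sum of distinct irreducibles $\sigma_i$, $i\in\Z/n\Z$, permuted cyclically by
Frobenius. Duality commutes with Frobenius, so it acts on the indices as translation
by $0$ or $n/2$. Put $\sigma=\sigma_0$. Then $\rho=\Ind_{k_n}\tilde\sigma$, where $k_n/k$
is unramified of degree $n$ and $\tilde\sigma$ extends $\sigma$. The irreducible
representations of $W$ containing $\sigma$ are the $\Ind_{k_n}(\tilde\sigma\nu)$ with
$\nu$ unramified. Exactly two of them are self-dual, namely $\rho$ and
$\rho'=\Ind_{k_n}(\tilde\sigma\eta)$. Define
$$
  D_\sigma(\tau)=a(\sigma\otimes\tau)+\dim\sigma\cdot a(\det\tau).
$$

\begin{lemma}\label{twins}
Let $\tau$ be a permutation representation of $W$.
\begin{itemize}
\item[(a)] If $\sigma$ is self-dual, then $\sigma$ and $\rho'$ are symplectic, and
$w(\rho\oplus\rho',\tau)=(-1)^{D_\sigma(\tau)}$.
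\item[(b)] Otherwise $\rho'$ is orthogonal, and
$w(\rho,\tau)=c^{\dim\tau}(-1)^{D_\sigma(\tau)}$. Here
$c=\det(\tilde\sigma\eta)(\delta)=\pm1$, where $k_n=k_{n/2}(\delta)$ and
$\delta^2\in k_{n/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
As $k_n/k$ is unramified, induction from $k_n$ preserves root numbers. Hence
$w(\rho\otimes\tau)=(-1)^{a(\sigma\otimes\tau)}w(\rho'\otimes\tau)$.

In case (a), $\tilde\sigma$ is self-dual of the same type as $\rho$. So $\sigma$ and
$\rho'$ are symplectic, $\dim\sigma$ is even, and the formula follows.

In case (b), $\tilde\sigma$ is conjugate-symplectic for $k_n/k_{n/2}$, and
$\tilde\sigma\eta$ is conjugate-orthogonal (\cite{GGP} \S3). Put $\omega=\det\tau$.
By (FQ),
$$
  w(\rho'\otimes\tau)=c^{\dim\tau}\omega(\Nm_{k_n/k}\delta)^{\dim\sigma}.
$$
Applying (FQ) to the restriction of $\omega$ to $k_n$, we find
$$
  \omega(\Nm_{k_n/k}\delta)=w(\omega\otimes\Ind_{k_n}\triv)
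  =w(\omega)^n(-1)^{a(\omega)}=\omega(-1)^{n/2}(-1)^{a(\omega)}.
$$
Now use \eqref{tw} and $\dim\rho=n\dim\sigma$.
\end{proof}

Finally, we fix a finite Galois extension $L/k$. Let $I_0$ be the kernel of $I$ on
$V\oplus T$ if $p=2$, and the unique open subgroup of index 2 in this kernel if $p$ is
odd. Inertia has rational traces on $V\oplus T$, so $I/I_0$ has bounded order by the
Minkowski--Schur bound. Hence a bounded power $\Phi^j$ of a Frobenius element is
central in $W/I_0$. Let $L$ be the field fixed by $I_0$ and $\Phi^{2j}$. It has bounded
degree. Every self-dual irreducible representation of $W/I_0$ sends $\Phi^j$ to $\pm1$,
and so factors through $\Gal(L/k)$. In particular, $\Vo$ has image of bounded order.

\subsubsection*{Odd residue characteristic}

Suppose $p$ is odd. Let $G$ be the quotient of $\Gal(L/k)$ by the kernel of inertia on
$V$. The inertia subgroup of $G$ is then the image of $I$ in $\GL(V)$.

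\begin{lemma}\label{inertia}
Let $\pi$ be an irreducible representation of $P$. The irreducible representations
of $I$ that contain $\pi$ all have the same restriction to $P$, in which $\pi$ occurs
once. If this restriction is self-dual and $\pi\ne\triv$, exactly two of them are
self-dual, one orthogonal and one symplectic. If in addition $\pi$ occurs in $V$,
these two are trivial on $I_0$.
\end{lemma}

\begin{proof}
Let $J$ be the stabiliser of $\pi$ in $I$. As $I/P$ is procyclic, $\pi$ has an extension
$\tilde\pi$ to $J$. By Clifford theory the representations in question are the
$\Ind_J^I(\tilde\pi\mu)$, one for each character $\mu$ of $J/P$. This gives the first claim.

A group of odd order has no non-trivial self-dual irreducible representations. So in
the second claim $\pi^*=\pi^\iota$ for some $\iota\in I$, with $J$ of index 2 in
$J'=\langle J,\iota\rangle$. Write $(\tilde\pi^\iota)^*=\tilde\pi\xi$ for a character
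$\xi$ of $J/P$. Since $\iota$ acts trivially on $J/P$, the representation
$\Ind_J^I(\tilde\pi\mu)$ is self-dual if and only if $\mu^2=\xi$. As
$J/P\cong\prod_{l\ne p}\Z_l$, there are two solutions, which differ by the quadratic
character $\epsilon$. The Frobenius--Schur indicator of $\Ind_J^{J'}(\tilde\pi\mu)$ is
the mean of $\Tr(\tilde\pi\mu)(y^2)$ over $y\in J'\setminus J$, and $\epsilon(y^2)=-1$
for all such $y$. So the two solutions have opposite types, and induction to $I$
preserves the type.

If $\pi$ occurs in $V$, choose $\tilde\pi$ inside $V$. Then $\mu^2=\xi$ is trivial on
the kernel of $I$ on $V$, so $\mu$ is trivial on $I_0$.
\end{proof}

\begin{lemma}\label{even}
If {\rm(W)} holds, every irreducible representation of $P$ has even multiplicity
in $\Vo$.
\end{lemma}

\begin{proof}
Say that a virtual representation of $W_F$ is {\em paired\/} if its restriction to $P_F$
is an integer combination of sums $Z+s(Z)$, with $s\in\Aut\C$ and $Z$ a $W_F$-invariant
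representation of $P_F$. This property is preserved by $\sim$ and, by Mackey's formula,
by induction. We claim that $V$ is paired.

By Solomon's induction theorem (\cite{Isa} Thm.~8.10), an odd multiple of $\triv_G$ is an
integer combination of the $\Ind_H^G\triv$, where each $H$ is an extension of a 2-group
by a cyclic group. Tensor this relation with $V$. Since $2V$ is paired, it suffices to
prove the claim over the fixed field $F$ of such an $H$. There $P_F$ acts on $V$ through
a cyclic group $\langle x\rangle$. If $W_F$ conjugates $x$ to $x^a$ for a non-residue $a$,
then $V|_{P_F}=2Z$ by (W). If not, the characters of $\langle x\rangle$ of a given order
$p^i>1$ fall into two $W_F$-stable sets, the orbits of the squares in $(\Z/p^i\Z)^*$.
These sets are interchanged by $\Aut\C$, and all their members have the same multiplicity
in $V$. The trivial character has even multiplicity because $V$ is symplectic. This
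proves the claim.

Hence $\Vo$ is paired. Let $\pi$ be an irreducible representation of $P$ in an outlaw
$\rho$, and let $d$ be the number of $\Aut\C$-conjugates of its $W$-orbit. They all occur
in $\Vo$ with the same multiplicity, so $d$ times this multiplicity is even. But $d$
divides $[\Q(\rho):\Q]$, which is odd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula} for odd $p$]
Let $\rho$ be an outlaw, with $\sigma$, $\sigma_i$ and $n$ as above, and let $\pi$ be an
irreducible constituent of $\sigma|_P$. By Lemma \ref{inertia}, the multiplicity of $\pi$
in $\rho$ is $n/n_0$, where $n_0$ is the period of the sequence $\sigma_i|_P$. There are
three cases.
\begin{itemize}
\item If $\sigma|_P$ is not self-dual, then $n_0\nmid n/2$ and the multiplicity is odd.
\item If $\sigma|_P$ is self-dual and $\sigma$ is not, then $n_0\mid n/2$ and it is even.
\item If $\sigma$ is self-dual, then all the $\sigma_i$ are symplectic, so it is 1 by
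Lemma \ref{inertia}.
\end{itemize}
Apply Lemma \ref{even} to $\pi$. In the third case, the only irreducible symplectic
representations that contain $\pi$ an odd number of times are $\rho$ and $\rho'$, so
$\rho'$ is an outlaw as well. Therefore Lemma \ref{twins} gives, for permutation
representations $\tau$,
$$
  w(\Vo,\tau)=c^{\dim\tau}(-1)^{\sum_{\sigma\in\Sigma}D_\sigma(\tau)}
$$
with a fixed sign $c$. In the first case, an even number of outlaws contain $\pi$, and
they correspond to distinct elements of $\Sigma$. So the $\sigma\in\Sigma$ with
$\sigma^+=0$ can be grouped into pairs that, after conjugation, have the same restriction
to $P$. Conjugation by $W$ changes neither $D_\sigma(\tau)$ nor $\langle\sigma,\tau\rangle_I$.

The Swan conductor depends only on the restriction to $P$. So if $\sigma|_P=\sigma'|_P$, then
$$
  D_\sigma(\tau)+D_{\sigma'}(\tau)\equiv\langle\sigma\oplus\sigma',\tau\rangle_I\pmod2.
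$$
We use this for the pairs just found, and for the pairs $(\sigma,\sigma^+)$ with
$\sigma^+\ne0$. Applying (S) to
$(\sigma^+-\dim\sigma^+)\otimes(\tau-\dim\tau)$ and to $\tau-\det\tau-(\dim\tau-1)$, we get
$D_{\sigma^+}(\tau)\equiv a(\sigma^+)\dim\tau$. Altogether
$$
  \sum_{\sigma\in\Sigma}D_\sigma(\tau)\equiv
  \langle\Theta,\tau\rangle_I+\dim\tau\sum_{\sigma\in\Sigma}a(\sigma^+)\pmod 2.
$$
Take $\tau=\Ind_F\triv$ and recall that $V\sim\Vo$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wild} for odd $p$]
Let $x$ violate (W). Then $x\ne1$, so $p\le2g+1$. Let $m_i$ be the multiplicity of a
primitive $p^i$th root of unity as an eigenvalue of $x$. Since $m_0$ is even, some $m_i$
with $i\ge1$ is odd. Replacing $x$ by $x^p$ replaces $m_i$ by $p\,m_{i+1}$ for $i\ge1$.
So we may assume that $\sum_{i\ge1}m_i$ is odd.

Take $h\in G$ with $hxh^{-1}=x^a$. Replacing it by an odd power, we may assume that it
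has 2-power order. Start with the fixed field of $H=\langle x,h\rangle$, and adjoin an
$l$th root of a uniformiser, where $l$ is the least prime with $l>8pg$ and $l\nmid|G|$.
Call the result $F$, and take it as the base field. It has bounded degree, $W_F$ has
image $H$, and $P_F$ acts on $V$ through $\langle x\rangle$. All non-zero slopes of $V$
and $T$ over $F$ exceed $4p$. Write $V=V^{P_F}\oplus Z$; both summands are symplectic.

We first twist $Z$ by a quadratic character. The action of $W_F$ on $\langle x\rangle$
cuts out a cyclic extension $M/F$, whose degree $d$ is the 2-part of $p-1$. By Kummer
theory $M=F(\beta)$, where $h\beta/\beta$ is the $d$th root of unity congruent to $a$
mod $p$. The element $b=\beta^d$ of $F$ is not a square, and $\Nm_{M/F}\beta=-b$.
Choose a quadratic character $\omega$ of $F^*$ with $\omega(b)=-1$.

The image of $W_M$ is $\langle x\rangle\times\langle h^d\rangle$, so characters of
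$\langle x\rangle$ may be regarded as characters of $W_M$. Then
$$
  Z=\bigoplus_\chi\Ind_{W_M}^{W_F}(\chi\otimes X_\chi),
$$
where $\chi$ runs over the non-trivial characters of $\langle x\rangle$ up to conjugacy,
and $X_\chi$ is tame. If $\chi$ has order $p^i$ then $\dim X_\chi=m_i$, and the number
$\varphi(p^i)/d$ of such $\chi$ is odd. So $n=\sum_\chi\dim X_\chi$ is odd, and $\dim Z=dn$.

As $\chi(hy)=\chi(y)^a$ for $y\in M^*$, the description of $\gamma_\chi$ in (DH) shows that
$h\gamma_\chi\equiv a\gamma_\chi$ modulo 1-units. Thus $\gamma_\chi/\beta$ is Galois
invariant modulo 1-units. Since $p\nmid d$, it lies in $F^*$ up to a 1-unit, and so
$\Nm_{M/F}\gamma_\chi\in-bF^{*2}$. By inductivity and (DH),
$$
  \omega(\gamma_Z)=\frac{w(Z\otimes\omega)}{w(Z)}
  =\prod_\chi\omega(\Nm_{M/F}\gamma_\chi)^{\dim X_\chi}=\omega(-b).
$$
Either $d=2$ and $\dim Z/2$ is odd, or $p\equiv1\bmod4$ and $\omega(-1)=1$. In both cases
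\begin{equation}\label{gam}
  \omega(\gamma_Z)\,\omega(-1)^{\dim Z/2}=\omega(b)=-1.
\end{equation}

Now we replace $\omega$ by a twist that only $Z$ can detect. Let $F'/F$ be given by an
Eisenstein polynomial $t^p+ut+\varpi_F$ with $v_F(u)\in\{1,2\}$. Its discriminant is
$$
  (-1)^{(p-1)/2}\bigl((p-1)^{p-1}u^p+p^p\varpi_F^{p-1}\bigr).
$$
As $v_F(p)\ge l$, this has valuation at most $2p$, and equals $(-1)^{(p-1)/2}u$ up to
squares. Choose $u$ so that the square root of the discriminant generates the field cut
out by $\omega$, and write $\Ind_{W_{F'}}^{W_F}\triv=\triv\oplus\tau$. Then $\tau$ has even
dimension and determinant $\omega$, and its slopes lie in $(0,2p]$.

Comparing slopes gives $\langle T,\tau\rangle=0$. By (DH) applied to $\tau$, and because
$w(\tau)^2=\omega(-1)$, we have $w(V^{P_F},\tau)=1$. By (DH) applied to $Z$ and
\eqref{gam}, we have $w(Z,\tau)=-1$. So $w(A,\tau)=-1$ by \eqref{tw}.
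\end{proof}

\subsubsection*{Residue characteristic 2}

Suppose $p=2$, and put $F_0=k(\sqrt[m]\varpi)$. The group $I_{F_0}$ acts on $V$ through a
2-group, namely the image of $P$.

\begin{proof}[Proof of Proposition \ref{formula} for $p=2$]
Let $k'=k(\sqrt[m^2]\varpi)\supset F_0$. By (W) we have $V\sim0$ over $k'$, so
$w(V/F')=c^{[F':k']}$ for all finite $F'/k'$, with a fixed sign $c$.

Given $F/k$, write $F\otimes_kk'=\prod F_i$, and let $\tau$ be the corresponding permutation
representation of $W_F$. Then $w(V,\tau)=\prod w(V/F_i)=c^{[F:k]}$. The representation $\tau$
is tame of odd dimension. Its determinant is trivial, because $t^{m^2}-\varpi$ has square
discriminant. Write $V=V^{P_F}\oplus Z$ over $F$. By (DH), $w(Z,\tau)=w(Z)$. Each $I_{F_i}$
acts on $V$ through a 2-group, hence trivially on $V^{P_F}$, and so $w(V^{P_F},\tau)=1$.
Therefore $w(Z)=c^{[F:k]}$, that is
$$
  w(V/F)=c^{[F:k]}\,w(V^{P_F}).
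$$
Decompose $V^{P_F}$ into irreducible symplectic summands and pairs $Y\oplus Y^*$. A pair has
even length, and root number $\det Y(-1)=1$ because $Y$ is tame and $-1$ is a 1-unit. For an
irreducible symplectic summand, $\sigma$ is a non-trivial tame character, of odd order.
Use Lemma \ref{twins}(b) with $\tau=\triv$ and $\delta$ a unit. The sign
$(\tilde\sigma\eta)(\delta)$ has odd order and so is $1$, while $a(\sigma)=1$. So the
summand has root number $-1$. Hence $w(V^{P_F})$ is $-1$ raised to the length of $V^{P_F}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wild} for $p=2$]
Put $n=4g^2+1$, let $u$ be an $n$th root of a uniformiser of $F_0$, and consider the
auxiliary elliptic curve
$$
  E:\quad y^2+uy=x^3+ux,\qquad \Delta=-27u^4-64u^3,\quad c_4=-48u
$$
over $F_0(u)$. It has potentially good reduction, so its inertia image has order dividing
24. By Tate's algorithm it has type III with $v(\Delta)=4$. By Ogg's formula its conductor
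exponent is 3, so its Swan conductor is 1.

Let $U=H^1(E)(\frac12)$ over $F_1=F_0(\sqrt[3]u)$. Inertia acts on $U$ through a 2-group,
the Swan conductor is 3, and $a(U)=5$. As $a(U)$ is odd and $\det U=1$, the representation
$U$ is irreducible. So it has slope $3/2$, and its image has bounded order.

We have $V\not\sim0$ over $F_0$. The same holds over $F_1$, because $W_{F_1}$ contains $P$
and a Frobenius element of $F_0$, so that it surjects onto $W_{F_0}$ modulo the kernel of
inertia on $V$. Let $F/F_1$ be the least unramified extension over which $U$ and all outlaws
of $V/F_1$ have 2-groups as images. It has odd and bounded degree. Inducing $V$ from $F$ back
to $F_1$ gives $V\oplus Y\oplus Y^*$ for some $Y$, so $V\not\sim0$ over $F$.

Take $F$ as the base field, and let $\rho$ be an outlaw over $F$. It is a constituent of the
restriction of an outlaw over $F_1$, so its image is a 2-group. Then $\Q(\rho)$ is a subfield
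of $\Q(\mu_{2^\infty})$ of odd degree, that is $\Q(\rho)=\Q$. Twisting $U$ by $\eta$ if
necessary, we may assume that $w(U)=-1$.

Put $\tau=\rho\otimes U$. It is an orthogonal representation of a 2-group of bounded order,
with rational traces. The irreducible representations of a 2-group have Schur index 2 if
they are symplectic and 1 otherwise \cite{Roq}, so $\tau$ is realisable over $\Q$. By the
Ritter--Segal theorem \cite{Rit,Seg}, every representation of a 2-group over $\Q$ is a
virtual permutation representation. Also $\tau$ has even dimension and trivial determinant.
It remains to show that $w(A,\tau)=-1$.

The non-zero slopes of $(V\oplus T)\otimes V$ are at least $1/(4g^2)$ over $F_0$, so they
exceed 3 over $F$. The same then holds for $T\otimes\rho$ and $V\otimes\rho$. In particular
$\langle T,\tau\rangle=\langle T\otimes\rho,U\rangle=0$. Write $V\otimes\rho=X\oplus Z$ with
$X=(V\otimes\rho)^{P_F}$. Both summands are orthogonal, and $X$ and $\det Z=(\det X)^{-1}$
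are unramified. By (DH),
$$
  w(Z\otimes U)=w(Z)^2=\det Z(-1)=1.
$$
The eigenvalues of Frobenius on $X$ other than $\pm1$ come in inverse pairs, so
$$
  w(X\otimes U)=(-1)^{\dim X}\det X(\varpi_F)^5=(-1)^{\langle\triv,X\rangle}
  =(-1)^{\langle\rho,V\rangle}=-1.
$$
Hence $w(A,\tau)=-1$ by \eqref{tw}.
\end{proof}

\subsubsection*{Proofs of the theorems}

We return to arbitrary $p$.

\begin{proof}[Proof of Theorem \ref{local}]
Proposition \ref{formula} gives $(3)\Rightarrow(2)$, and (2) contains (1). Assume (1), with
$N(g)$ large enough to cover the bounded degrees in Proposition \ref{wild} and below. Then
(W) holds, and by Proposition \ref{formula} the congruence in (R) holds when $[F:k]\le N(g)$.

We claim that $r(F)\equiv r(F\cap L)\bmod2$ for every $F$. Let $F'$ be the subfield of $F$
fixed by $I_0$. The groups $W_F$ and $W_{F'}$ have the same image in $W/I_0$, and so do their
inertia and wild inertia subgroups. As $I_0$ acts trivially on $V$, $T$ and (for odd $p$)
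$\Theta$, we get $r(F)=r(F')$. Next, all self-dual constituents of $\Ind_{F'}\triv$ factor
through $\Gal(L/k)$, so
$$
  \Ind_{F'}\triv=\Ind_{F\cap L}\triv\oplus Y\oplus Y^*
$$
for some $Y$. Thus $[F':k]\equiv[F\cap L:k]\bmod 2$, and $w(A/F')=w(A/F\cap L)$ by \eqref{tw}.
The claim now follows from Proposition \ref{formula}.

If $p$ is odd, $L$ contains all quadratic extensions of $k$, so $[F:k]\equiv[F\cap L:k]\bmod2$.
Hence (R) follows from its instances with $F\subset L$.

If $p=2$, let $l$ be the least odd prime exceeding $[L:k]$. The field $k(\sqrt[l]\varpi)$ has
more than $l$ quadratic extensions, so one of them, $F$, is not contained in
$L(\sqrt[l]\varpi)$. Then $[F:k]=2l$ and $F\cap L=k$, so $r(k)\equiv r(F)\equiv0$. It follows
that $r$ is even on all subfields of $L$, and then on all fields. This is (R).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The root number at an infinite place is $(-1)^g$ (\cite{Sab} Lemma 2.1), so Theorem \ref{local}
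gives $(2)\Leftrightarrow(4)$. Multiplying local root numbers gives $(2)\Rightarrow(3)$, and (3)
contains (1).

Assume (1). Let $v$ be a place of $K$, and $F_v/K_v$ an extension of degree $d\le N(g)$. By weak
approximation and Krasner's lemma, there is an extension $F/K$ of degree $d$ with
$F\otimes_K K_v=F_v$ in which all other infinite or bad places split completely. Then
$$
  \frac{w(A/F_v)}{w(A/K_v)^d}=\frac{w(A/F)}{w(A/K)^d}=1.
$$
So (2) holds, directly at infinite places and by Theorem \ref{local} at finite ones.
\end{proof}

\subsubsection*{Examples}

For tame potentially good reduction, and for elliptic curves, the criterion takes a simple
form. The second item below can also be derived from the formulae in \cite{Bis}. The third is
the equivalence of (2) and (4) in \cite{DD1} Thm.~2, obtained here without Waldspurger's theorem
or the local Langlands correspondence.

\begin{classification}\label{explicit}
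Let $A$ be an abelian variety over a finite extension $k$ of $\Q_p$.
\begin{itemize}
\item If $A$ has potentially good reduction and no outlaws over $k$, it is strictly lawful.
\item If the reduction is tame and potentially good, the converse holds too. Explicitly, $A$ is
strictly lawful if and only if the $e$th cyclotomic polynomial has even exponent in the
characteristic polynomial of a generator of tame inertia for\\
\hspace*{1em}$e=4$ when $q\equiv3\bmod4$, and\\
\hspace*{1em}$e=l^i$ and $e=2l^i$ ($i\ge1$) when $l$ is an odd prime with $\bigl(\frac ql\bigr)=-1$.
\item An elliptic curve is strictly lawful if and only if the Galois action on its $l$-adic Tate
module ($l\ne p$) is abelian.
\end{itemize}
\end{classification}

\begin{proof}
In the first case $T=0$ and $V\sim0$.

Tame irreducible symplectic representations with inertia image of order $e$ exist when $e\ge3$
and $-1\in\langle q\rangle\subset(\Z/e\Z)^*$. There is one for each coset of $\langle q\rangle$,
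and $\Aut\C$ permutes them transitively. Their number is odd precisely for the listed $e$. Their
multiplicity in $V$ has the parity of the exponent in the statement, since non-symplectic
constituents pair off with their duals. Let $S$ be the set of $e$ that give outlaws. Condition (W)
holds, and for $p\nmid n$ the definition of $r$ gives
$$
  r(k(\sqrt[n]\varpi))\equiv\#\{e\in S: e\nmid n\}\pmod2.
$$
If $S$ is non-empty, compare $n=\min S$ with whichever of $n=1,2$ has the same parity. The values
of $r$ differ, so (R) fails.

For an elliptic curve the action is abelian if and only if $T=0$ and $V$ is reducible, and then
$V\sim0$. If $T\ne0$, then $r(F)=1$ for all large $F$, and (R) fails. Suppose $V$ is irreducible,
and hence an outlaw. By the second item we may assume that it is wild. If $p=3$, an element of
order 3 in the image of $P$ is conjugate to its inverse and violates (W). If $p=2$ and (W) holds,
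then $V$ is reducible over $F_0$, which forces the inertia image to be $C_6$. Then $V$ becomes tame
and stays irreducible over a ramified quadratic extension $F$, and $r(F)=1$ contradicts (R).
\end{proof}

We have not tried to minimise $N(g)$. By \cite{DD1} one can take $N(1)=2$, but no single value
works in Theorem \ref{local} for all $g$. Over $\Q_5$, the product of elliptic curves of types II
and IV has $S=\{3,6\}$; it passes the test in all quadratic extensions and fails it in
$\Q_5(\sqrt[3]5)$. Similarly, let $l<l'$ be odd primes modulo which 5 is a non-residue. The
product of the Jacobians of $y^2=x^l+25$ and $y^2=x^{l'}+25$ has $S=\{l,l'\}$, and it first fails
in degree $l$.

Outside the setting of Classification \ref{explicit}, strictly lawful varieties can have outlaws.
Let $k=\Q_p$ with $p\equiv2\bmod3$, and let $\lambda$ be the 2-dimensional irreducible
representation of $\Gal(k(\zeta_3,\sqrt[3]p)/k)\cong S_3$. For an elliptic curve $E/k$ with
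unramified quadratic twist $E_\eta$, the fourfold
$$
  B(E)=E_\eta\times\Res_{k(\sqrt[3]p)/k}E
$$
has $H^1(B(E))=H^1(E)\otimes(\triv\oplus\eta\oplus\lambda)$.

First take $p=5$, with $E$ split multiplicative and $E'$ of type IV. For $A=E'\times B(E)$ we have
$T=\triv\oplus\eta\oplus\lambda$ and $\Theta=\sigma\oplus\triv$, with $\sigma$ of order 3. Non-self-dual
constituents of a permutation representation $\tau$ come in pairs, so
$\langle\Theta,\tau\rangle_I\equiv\langle T,\tau\rangle\bmod 2$, and $r$ is always even. Thus $A$ is
strictly lawful, although neither its potentially good factor nor its toric factor is.

Now take $p=2$ and
$$
  E:\quad y^2=x^3-x,
$$
which has inertia image $Q_8$ (\cite{DD2} \S3). For $A=B(E)$ we have $m=3$. Over $\Q_2(\sqrt[3]2)$
the representation $\lambda$ becomes $\triv\oplus\eta$, so (W) holds. If $V^{P_F}\ne0$, then $E/F$ has
good reduction and $V$ has the form $Y\oplus Y^*$ over $F$, so $r$ is always even. Hence $A$ is
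strictly lawful, even though $V$ is a sum of three distinct outlaws.

\end{document}
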